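# Exact First Passage Properties of the Sparse Erdős–Rényi Random Graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the first-passage time between two random sites in the giant component of the Erdős–Rényi graph depends on the mean degree $\mu$. For a graph of $N\to\infty$ sites, the mean of this time is asymptotic to $\tau(\mu)N$. We prove that $\tau$ is strictly decreasing for all $\mu>1$. It falls from a value between $6.5$ and $7.3$ at the percolation threshold to the effective medium value $1$. The generating function of the first-passage time is also monotonic, but high moments oscillate with $\mu$. We further obtain the limiting mean commute rate for every $\mu$ and prove that it is non-monotonic. It has a unique maximum below the threshold, a logarithmic singularity at the threshold, and a minimum above it.

## I. INTRODUCTION

This article concerns the time that a random walk needs to reach one site of an Erdős–Rényi (ER) graph from another. The graph has $N$ sites, and each pair is joined independently with probability $p=\mu/N$. At each step the walk hops to a uniformly chosen neighbor. A giant component appears at $\mu=1$, and the graph becomes connected near $\mu=\ln N$.

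Sood, Redner and ben-Avraham [1] predicted, by an effective medium approximation, that all moments of the first-passage time in the connected regime equal those of the complete graph. In particular, the mean is $N-1$. Their simulations also showed that the mean inverse commute time varies non-monotonically near $\mu=1$, which they explained heuristically. The prediction for the mean has since been proved to leading order, and refined, when $\mu$ grows at least logarithmically with $N$ [2–5].

Less is known at fixed $\mu$. Grimmett and Kesten [6] showed that the two-point resistance converges to a sum of resistances of two branching trees. Martin and Šulc [7] used a tree approximation to compute mean hitting times numerically. Koval, Peres and Trapman [8] recently proved that the degree-weighted mean transit time is at most an unspecified absolute constant times $N$, even close to the threshold.

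Our goal is to establish the dependence on $\mu$. Let $\mathcal T$ be the first-passage time between two uniformly chosen sites of the giant component. Angle brackets denote the average over endpoints and walks on a given graph, and $\mathbb E$ denotes the average over random graphs or trees. We show that $\langle\mathcal T\rangle/N\to\tau(\mu)$ and $\langle e^{-z\mathcal T/N}\rangle\to F_\mu(z)$ in probability. Our main result is that

$$
\tau(\mu)\ \text{strictly decreases and, for each } z>0,\ F_\mu(z)\ \text{strictly increases on } \mu>1, \tag{1}
$$

with

$$
\frac{176}{27}\le\tau(1^+)\le\frac{80}{11},\qquad \tau(\mu)=1+\frac2\mu+O(\mu^{-2}). \tag{2}
$$

The difficulty in Eq. (1) is a competition between two effects. The transit time is the number of bonds times a resistance. Lyons, Peled and Schramm [9] showed that the relevant tree grows stochastically with $\mu$, so the resistance falls. The number of bonds rises, however, and the two effects cancel to leading order at both ends of the range. Indeed, the analog of Eq. (1) is false for high moments.

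In Sec. II we collect the structural facts that we need. In Sec. III we derive the limiting first-passage distribution. Its mean is the one expected from Refs. [6,7], and the tools in this step are standard. We prove Eq. (1) in Sec. IV, and treat the limiting cases and high moments in Sec. V. In Sec. VI we determine the commute rate. Throughout, $N\to\infty$ is taken at fixed $\mu$.

## II. STRUCTURE OF THE RANDOM GRAPH

### A. The Conducting Tree

Near a typical site, the graph looks like a branching tree with Poisson offspring of mean $\mu$. For $\mu>1$ this tree is infinite with probability $\beta>0$, where $q\equiv1-\beta=e^{-\mu\beta}$. Define

$$
\lambda=\mu\beta,\qquad \nu=\mu q=\mu-\lambda=\frac{\lambda}{e^\lambda-1},\qquad m=\lambda(1+e^{-\lambda}). \tag{3}
$$

Both $\lambda$ and $m$ increase from $0$ to $\infty$ as $\mu$ increases from $1$.

We condition the tree to be infinite and make each bond a unit resistor. Finite branches carry no current to infinity and may be removed. Each remaining site has $n\ge1$ offspring, with mean $\mu$ and generating function

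$$
f(x)=\frac{e^{\lambda x}-1}{e^\lambda-1},\qquad f'=\nu+\lambda f. \tag{4}
$$

Let $C$ be the conductance from the root to infinity and $\rho=1/C$ the resistance. The series and parallel laws give

$$
C=\sum_{i=1}^nY_i,\qquad Y_i=\frac{C_i}{1+C_i}, \tag{5}
$$

where the $C_i$ are independent copies of $C$. Thus $\phi(s)=\mathbb Ee^{-sC}$ and $\psi(s)=\mathbb Ee^{-sY}$ obey $\phi=f(\psi)$. Because $n$ increases stochastically with $\lambda$, the trees can be nested so that $C$ increases with $\lambda$ [9].

Let $C^0$ equal $0$ with probability $q$, and otherwise be an independent copy of $C$. Its Laplace transform is $f'(\psi)/\mu$, and for any $h\ge0$

$$
\mathbb E\sum_{i=1}^n h(Y_i,C-Y_i)=\mu\,\mathbb E\,h(Y,C^0). \tag{6}
$$

We need three properties of this tree. First, consider the unit flow that splits equally at each site. Its energy is the average, over a randomly descending path, of $\tilde\rho=\sum_{j\ge1}(n_1\cdots n_j)^{-1}$, where the $n_i$ are the offspring numbers on the path. Write $\|X\|_k=(\mathbb E|X|^k)^{1/k}$. Thomson's principle, with the Jensen and Minkowski inequalities, gives

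$$
\|\rho\|_k\le\|\tilde\rho\|_k\le\frac{c_k}{1-c_k},\qquad c_k=\|1/n\|_k<1. \tag{7}
$$

Second, $\mathbb E[Y/(1-Y)]=\mathbb EC=\mu\,\mathbb EY$. The Cauchy–Schwarz inequality then gives $(\mathbb EY)^2\le\mu\,\mathbb EY\;\mathbb E[Y(1-Y)]$, so that

$$
\mathbb EY\le\frac{\mathbb EY^2}{\mathbb EY}\le1-\frac1\mu,\qquad \mathbb EC\le\mu-1. \tag{8}
$$

Third, apply Eq. (6) to $\sum_iY_i/C=1$. This gives $1=\nu+\lambda\,\mathbb E[\rho'/(1+\rho+\rho')]$, where a prime on a random variable marks an independent copy. Symmetrizing in $\rho$ and $\rho'$, we obtain a tree version of Foster's sum rule [10],

$$
\mathbb E\frac1{1+\rho+\rho'}=\ell\equiv\coth\frac\lambda2-\frac2\lambda. \tag{9}
$$

We note that $1-\nu=\lambda(1-\ell)/2$ and $\mu-1=\lambda(1+\ell)/2$.

### B. The Giant Component

We use the following known results.

(i) For $\mu>1$, the giant component has $\beta N+o(N)$ sites and $M=mN/2+o(N)$ bonds. For every $\mu$ and fixed $L$, the empirical distribution of neighborhoods of radius $L$ converges in probability to that of the Poisson tree. Sites inside and outside the giant component correspond to infinite and finite trees, respectively. The empirical moments of the degrees $d_a$ also converge [11].

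(ii) The resistance $r_{ab}$ between two given sites converges in distribution to the sum of the resistances of two independent Poisson trees (Theorem 3 of Ref. [6]). For two random sites of the giant component, the limit is therefore $\rho+\rho'$.

(iii) For some $\alpha(\mu)>0$, with probability tending to one, the giant component contains a subgraph $\mathcal B$ with Cheeger constant at least $\alpha$ and the following property. Among the pieces left when $\mathcal B$ is deleted, at most $Me^{-\alpha j}$ touch $j$ or more bonds. Moreover, the mixing time is $O(\ln^2N)$, so the spectral gap $g$ of the walk is at least of order $1/\ln^2N$ [12].

By Cheeger's inequality, resistances within $\mathcal B$ are at most $4/\alpha^2$. Hence

$$
r_{ab}\le j_a+j_b+4/\alpha^2, \tag{10}
$$

where $j_a$ is the number of bonds that touch the piece containing $a$, and $j_a=0$ on $\mathcal B$. A piece that touches $j$ bonds has at most $j$ sites. Thus every empirical moment of $j_a$, and hence of $r_{ab}$, remains bounded.

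## III. ELECTRICAL NETWORK CONNECTION

### A. Resistance of a Single Site

Let $T_{ab}$ be the mean transit time from $a$ to $b$, and let $\pi_a=d_a/2M$ be the stationary distribution. Define $\rho_b$ by $\sum_a\pi_aT_{ab}=2M\rho_b$. The extremal characterization of hitting times [13] reads

$$
\rho_b=\max_h\frac{\big[h(b)-\sum_a\pi_ah(a)\big]^2}{\sum_{\rm bonds}(\nabla h)^2}. \tag{11}
$$

The commute time is $T_{ab}+T_{ba}=2Mr_{ab}$, and $\sum_a\pi_aT_{ba}$ does not depend on $b$ [13]. It follows that

$$
\sum_a\pi_ar_{ab}=\rho_b+\sum_a\pi_a\rho_a. \tag{12}
$$

We now show that $\rho_b$ is a local quantity. Let $\rho_b^L$ be the resistance from $b$ to the shell at distance $L$. In the next two paragraphs, $N\to\infty$ first and then $L\to\infty$. By (i), the empirical distribution of $\rho_b^L$ converges to the distribution of $\rho$, together with all moments.

If the balls around $a$ and $b$ are disjoint, shorting everything outside them gives $r_{ab}\ge\rho_a^L+\rho_b^L$. By (i) and (ii), both sides have the same limiting distribution, so their difference tends to zero in probability. By Eq. (10), it also tends to zero in mean square over $a$ and $b$. We may therefore average it with the weights $\pi_a$. Equation (12) then shows that

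$$
(\rho_b-\rho_b^L)+\sum_a\pi_a(\rho_a-\rho_a^L)\to0
$$

in absolute mean over $b$.

On the other hand, insert into Eq. (11) the potential that equals $1$ at $b$ and vanishes from distance $L$ outward. This gives $\rho_b\ge[1-o(1)]\rho_b^L$, uniformly in $b$. Neither term above can then be asymptotically negative, so each tends to zero.

Thus the empirical distribution of $\rho_b$ converges in probability to that of $\rho$. Its moments are bounded, by Eqs. (10) and (12). The same argument shows that the empirical distribution of $r_{ab}$ converges in probability to that of $\rho+\rho'$.

### B. The First-Passage Distribution

Since the walk relaxes quickly, the time to hit a given site is nearly exponential [13]. To make this precise, let $\theta_j$ and $\chi_j$ be the non-stationary eigenvalues and $\pi$-orthonormal eigenfunctions of the transition matrix $P$. The renewal equation gives the first-passage generating function from $a$ to $b$, with variable $x$, as

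$$
\frac{1+(1-x)\sum_j\chi_j(a)\chi_j(b)/(1-x\theta_j)}{1+(1-x)\sum_j\chi_j(b)^2/(1-x\theta_j)}. \tag{13}
$$

Set $x=e^{-z/N}$. Because $Ng\to\infty$, we have $1-x\theta_j=(1-\theta_j)[1+o(1)]$ uniformly in $j$. Also $\sum_j\chi_j(b)^2/(1-\theta_j)=2M\rho_b$, so the denominator is $1+zm\rho_b[1+o(1)]$.

Next average the numerator over $a$. The uniform distribution is at most a constant times $\pi$. Hence this average differs from $1$ by a function of $b$ whose root mean square is $O(1/Ng)$. Consequently

$$
\langle e^{-z\mathcal T/N}\rangle\to F_\mu(z)=\mathbb E\frac1{1+zm\rho}. \tag{14}
$$

The limit of $\mathcal T/N$ is thus an exponential variable whose mean $m\rho$ is random. Its survival probability is $S_\mu(t)=\phi(t/m)$.

To control the moments, we use

$$
T_{ab}=2M\rho_b+\int_0^\infty\Big[1-\frac{e^{t(P-1)}(a,b)}{\pi_b}\Big]dt\le2M\rho_b+\frac{1+\ln2M}{g},
$$

which holds because the integrand is at most $\min(1,2Me^{-gt})$. By the Markov property, the $k$th moment of the time to hit $b$ is at most $k!\,(\max_aT_{ab})^k$. All moments of $\mathcal T/N$ are therefore bounded, and Eq. (14) implies

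$$
\frac{\langle\mathcal T^k\rangle}{N^k}\to\tau_k(\mu)=k!\,m^k\,\mathbb E\rho^k,\qquad \tau\equiv\tau_1=m\,\mathbb E\rho. \tag{15}
$$

## IV. MONOTONICITY OF THE TRANSIT TIME

Define $w(u)=\mathbb E[1/(u+C)]=\int_0^\infty e^{-us}\phi(s)\,ds$ for $u\ge0$. The Laplace transform of the survival probability is

$$
\tilde S(z)=m\,w(mz),
$$

which equals $[1-F_\mu(z)]/z$ for $z>0$ and $\tau$ for $z=0$. We prove Eq. (1) by showing that $\tilde S(z)$ strictly decreases with $\lambda$ for each $z\ge0$. The effect to be overcome is the growth in the number of bonds, measured by

$$
\kappa\equiv\frac{d\ln m}{d\ln\lambda}=1-\frac{\lambda}{e^\lambda+1}\in(0,1). \tag{16}
$$

### A. Linear Response

We compare the response of $w$ to a change in $\lambda$ with its response to a rescaling of $C$. Both propagate through the tree by the same positive operator,

$$
(\mathcal Ah)(u)=\mu\,\mathbb E\Big[\frac1{(1+U)^2}\,h\Big(\frac U{1+U}\Big)\Big],\qquad U=u+C^0.
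$$

This operator arises from the identity, valid for $Y=C/(1+C)$,

$$
\frac1{U+Y}=\frac1{1+U}+\frac1{(1+U)^2}\,\frac1{U/(1+U)+C}. \tag{17}
$$

First we lower $\lambda$ by $\delta>0$ and mark the new quantities with hats. Then $\hat\phi\ge\phi$ and $\hat\psi\ge\psi$, so $\Delta=\hat w-w$ is non-negative and non-increasing in $u$. Convexity of $\hat f$ gives

$$
\hat\phi-\phi\ge\big[\hat f(\psi)-f(\psi)\big]+\zeta f'(\psi)(\hat\psi-\psi),
$$

where $\zeta=\min_{[0,1]}\hat f'/f'$ tends to $1$ as $\delta\to0$.

Multiply by $e^{-us}$ and integrate over $s$. By Eq. (17), the last term becomes $\zeta\mathcal A\Delta$. The term in brackets is non-negative. We iterate the inequality and apply Fatou's lemma to obtain

$$
\liminf_{\delta\to0}\frac{\lambda\Delta(u)}{\delta}\ge\sum_{j\ge0}(\mathcal A^jJ_1)(u). \tag{18}
$$

Since $-\lambda\,\partial_\lambda f=\lambda f(1-x)-\nu(x-f)$, the source is

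$$
J_1(u)=\int_0^\infty e^{-us}\big[\lambda\phi(1-\psi)-\nu(\psi-\phi)\big]ds. \tag{19}
$$

The response to rescaling is $D(u)\equiv\partial_u(uw)=\mathbb E[C/(u+C)^2]$. By Eq. (6), $D=\mu\,\mathbb E[Y/(U+Y)^2]$. We split $Y=Y^2+Y(1-Y)$ and use

$$
\frac{Y(1-Y)}{(U+Y)^2}=\frac1{(1+U)^2}\,\frac{C}{[U/(1+U)+C]^2}.
$$

This gives $D=J_2+\mathcal AD$, with

$$
J_2(u)=\mu\,\mathbb E\frac{Y^2}{(U+Y)^2}=\int_0^\infty e^{-us}(\nu+\lambda\phi)\,s\psi''\,ds. \tag{20}
$$

It follows that $\sum_j\mathcal A^jJ_2\le D<\infty$, so $\mathcal A^jJ_2\to0$. The operator $\mathcal A$ uses only arguments in $[0,1]$, where $D\le\mathbb E\rho$ and $J_2\ge\nu\,\mathbb E[Y^2/(1+Y)^2]>0$. Hence $\mathcal A^jD\to0$ as well, and

$$
D=\sum_{j\ge0}\mathcal A^jJ_2. \tag{21}
$$

In the next two subsections we prove that

$$
J_1(u)>\kappa J_2(u)\qquad\text{for all }u\ge0. \tag{22}
$$

Let us first see that this suffices. Equations (18), (21) and (22) give $\liminf\lambda\Delta/\delta>\kappa D$. Since $\hat m<m$, the change in $\tilde S$ satisfies

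$$
\hat m\,\hat w(\hat mz)-m\,w(mz)\ge\hat m\,\Delta(mz)-\delta\,\frac{\kappa m}{\lambda}D(mz)+o(\delta).
$$

The right-hand side is positive for small $\delta$. Thus $\tilde S$ is strictly larger immediately to the left of every $\lambda$.

Now take $\lambda_1<\lambda_2$. Let $\lambda_0$ be the infimum of those $\lambda\in[\lambda_1,\lambda_2]$ at which $\tilde S$ is at least its value at $\lambda_2$. This infimum is attained, because $w$ is non-increasing in $\lambda$ and $m$ is continuous. The local statement then forces $\lambda_0=\lambda_1$. So $\tilde S$ is non-increasing, and the local statement makes the decrease strict.

### B. Comparison of the Sources

We bound the two parts of $J_2$ in different ways. For the part proportional to $\nu$, we use $Y/(u+Y)\le C/(u+C)$ and $CY=C-Y$:

$$
\int_0^\infty e^{-us}s\psi''\,ds=\mathbb E\frac{Y^2}{(u+Y)^2}\le\mathbb E\frac{C-Y}{(u+Y)(u+C)}=\int_0^\infty e^{-us}(\psi-\phi)\,ds. \tag{23}
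$$

For the part proportional to $\lambda$, we use a pointwise bound. Under the distribution weighted by $Y$, the variables $Y$ and $e^{-sY}$ are negatively correlated. With Eq. (8), this gives

$$
s\psi''\le\Big(1-\frac1\mu\Big)\mathbb E[sYe^{-sY}]\le\Big(1-\frac1\mu\Big)\psi\ln\frac1\psi\le\Big(1-\frac1\mu\Big)\frac{1-\psi^2}2. \tag{24}
$$

The middle step is Jensen's inequality for the concave function $x\ln(1/x)$.

Combining Eqs. (19), (20), (23) and (24), we find

$$
J_1-\kappa J_2\ge\int_0^\infty e^{-us}\lambda\phi(1-\psi)\,Q(\psi)\,ds,
$$

where

$$
Q(x)=1-\frac\kappa2\Big(1-\frac1\mu\Big)(1+x)-(1+\kappa)\,\xi(x),\qquad \xi(x)=\frac{\nu\,[x-f(x)]}{\lambda f(x)(1-x)}. \tag{25}
$$

The unknown conductance distribution does not appear in $Q$. It remains to show that this elementary function is positive on $[0,1]$.

### C. Positivity of $Q$

Let $\Lambda(v)=v/(e^v-1)$. Then

$$
\xi(x)=\frac{\Lambda(\lambda x)-\Lambda(\lambda)}{\lambda(1-x)}=-\int_0^1\Lambda'\big(\lambda[x+v(1-x)]\big)\,dv.
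$$

The function $\Lambda(2y)=y\coth y-y$ has second derivative $2(y\cosh y-\sinh y)/\sinh^3y$. Its numerator and denominator vanish at zero, and the ratio of their derivatives, $4y/(3\sinh2y)$, is decreasing. Hence $\Lambda''$ is decreasing, $\xi$ is convex, and $Q$ is concave. We need only check the two endpoints.

Put $y=\lambda/2$ and $\sigma=\tanh y$, so that

$$
\ell=\frac1\sigma-\frac1y,\qquad\kappa=1-y(1-\sigma),\qquad1-\frac1\mu=\frac{\sigma(1+\ell)}{1+\sigma}.
$$

At $x=0$ we have $\xi=(1-\ell)/2$, and therefore

$$
2(1+\sigma)Q(0)=(1+\ell)(1+\sigma)-\kappa(1+2\sigma-\ell).
$$

Comparison of power series gives $y\ge\sigma/(1-\sigma^2/3)$, that is, $\ell\ge\sigma/3$. Also $\kappa\le1-\sigma+\sigma^2$, since $y\ge\sigma$. Inserting these bounds yields

$$
2(1+\sigma)Q(0)\ge\tfrac13\sigma(1-\sigma)(2+5\sigma)>0.
$$

At $x=1$ we have $\xi=(\mu-1)/(e^\lambda-1)$. Using $\kappa<1$, $\mu-1=y(1+\ell)$ and $\mu/(e^\lambda-1)=y/(2\sinh^2y)$, we obtain

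$$
\mu Q(1)\ge1-(1-\eta)(1+\ell)\frac{y^2}{\sinh^2y},\qquad\eta=\frac{y(1-\sigma)}2.
$$

Here $\eta>0$ and $\eta\ge y(1-y)/3$. Since $\ell\le y/3$,

$$
(1-\eta)(1+\ell)<1+\frac y3-\eta\le1+\frac{y^2}3\le\frac{\sinh^2y}{y^2}.
$$

Thus $Q(1)>0$. This proves Eq. (22), and with it Eq. (1).

## V. LIMITING CASES

### A. Large Degree

Jensen's inequality at fixed $n$, together with Eqs. (7) and (8), gives

$$
\frac{m\,c_1\,\mu}{\mu-1}\le\tau(\mu)\le\frac{m\,c_1}{1-c_1}. \tag{26}
$$

For large $\mu$ we have $c_1=\mu^{-1}+\mu^{-2}+O(\mu^{-3})$, and $m-\mu$ is exponentially small. Both bounds equal $1+2/\mu+O(\mu^{-2})$, as stated in Eq. (2). By monotonicity, the effective medium value $\tau=1$ is a strict underestimate at every finite $\mu$.

### B. Percolation Threshold

As $\lambda\to0$, we have $m\simeq2\lambda$ and $\mu-1\simeq\lambda/2$. Set $X=4C/m$. Equation (8) gives $\limsup\mathbb EX\le1$. Since $1-c_k\simeq\lambda(1-2^{-k})/2k$, Eq. (7) shows that all moments of $1/X$ are bounded.

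By Eq. (1), $F_\mu(z)=\mathbb E[X/(X+4z)]$ converges for every $z$. Hence $X$ converges in distribution to some $X_0>0$ with $\mathbb EX_0\le1$, and $\tau(1^+)=4\,\mathbb E[1/X_0]$.

Let $\Phi(s)=\mathbb Ee^{-sX_0}$, so that $S_{1^+}(t)=\Phi(t/4)$. At fixed $s>0$, the expansion

$$
\exp\Big[-\frac{sX}{1+mX/4}\Big]=e^{-sX}+\frac m4\,sX^2e^{-sX}+O(m^2)
$$

is uniform in $X$. Also $f(x)=x-\frac\lambda2x(1-x)+O(\lambda^2)$. To first order in $\lambda$, the equation $\phi=f(\psi)$ therefore becomes

$$
s\Phi''=\Phi(1-\Phi),\qquad\Phi(0)=1,\qquad\Phi(\infty)=0. \tag{27}
$$

An equation of this type goes back to Stinchcombe's study of conduction on the Bethe lattice [14].

Let $I_k=\int_0^\infty\Phi^k\,ds$, the mean reciprocal of a sum of $k$ independent copies of $X_0$. We multiply Eq. (27) by $1$, by $\Phi$ and by $s\Phi'$, and integrate. The boundary terms at infinity vanish because $\Phi$ is convex and integrable. We obtain

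$$
I_1-I_2=1,\qquad I_2-I_3=\frac12-\int_0^\infty s\Phi'^2ds,\qquad\int_0^\infty s\Phi'^2ds=\frac{I_2}2-\frac{I_3}3.
$$

Thus $9I_2-8I_3=3$. Convexity of $1/x$ gives $2I_2\ge3I_3\ge1/\mathbb EX_0\ge1$, so that $17/27\le I_2\le9/11$. Since $\tau(1^+)=4(1+I_2)$, this proves Eq. (2). In particular,

$$
1<\tau(\mu)<7.3\qquad\text{for every }\mu>1. \tag{28}
$$

Weighting the target by its degree can only lower the average of $\rho$, because $\rho$ decreases stochastically with $n$. At fixed $\mu$, the unspecified constant in Ref. [8] may therefore also be taken to be $7.3$.

### C. High Moments

High moments are dominated by targets at the end of a bare chain. Let $k\to\infty$ with $\mu=ck$. With probability $\nu^j$, the conducting tree begins with a chain of $j$ bonds, and then $\rho\ge j$. Hence $\liminf\|\rho\|_k\ge je^{-cj}$ for every $j$.

For the converse, fix a small $\delta>0$. The probability that $n\le\delta\lambda$ is at most $e^{-\lambda(1-\delta')}$ for large $\lambda$, where $\delta'\to0$ as $\delta\to0$. Let $i_0$ be the length of the initial run of such values among $n_1,n_2,\dots$. Then

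$$
\tilde\rho\le i_0+\frac{1+\tilde\rho_1}{\delta\lambda},\qquad\mathbb E\,i_0^k\le\sum_{j\ge1}j^ke^{-j\lambda(1-\delta')},
$$

where $\tilde\rho_1$ has the same distribution as $\tilde\rho$. Taking $k$-norms gives $\limsup\|\rho\|_k\le\max_jje^{-cj(1-\delta')}$. We let $\delta\to0$ and conclude that

$$
\lim_{k\to\infty}\frac1k\Big[\frac{\tau_k(ck)}{k!}\Big]^{1/k}=\max_{j\ge1}\;cj\,e^{-cj}. \tag{29}
$$

The right-hand side equals $1/e$ at $c=1,\frac12,\frac13,\dots$ and is smaller elsewhere. Thus $\tau_k$ rises and falls with $\mu$, and the number of oscillations grows without bound as $k\to\infty$. In particular, Eq. (1) cannot be strengthened to monotonicity of $S_\mu(t)$ for all $t$.

## VI. THE COMMUTE RATE

Following Ref. [1], we normalize the commute rate from site $a$ as $\mathcal R_a=M_a^{-1}\sum_{b\ne a}G_{ab}$. Here $G_{ab}=1/r_{ab}$, $M_a$ is the number of bonds in the cluster of $a$, and $\mathcal R_a=0$ for an isolated site. The complete graph has $\mathcal R_a=1$.

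Since $G_{ab}\le d_b$, we have $\mathcal R_a\le2$. It follows from (i) and Sec. III A that $N^{-1}\sum_a\mathcal R_a$ converges, in probability and in mean, to a limit

$$
\mathcal R(\mu)=\mathcal R_{\rm tree}+\mathcal R_{\rm giant},
$$

whose two parts we now compute.

### A. Rate on Finite Clusters

On a tree of $V\ge2$ sites, $\mathcal R_a$ is the sum of the inverse distances from $a$, divided by $V-1$. The size generating function $H(x)=\mathbb E[x^V;V<\infty]$ of the Poisson tree obeys $H=xe^{\mu(H-1)}$.

A marked site at distance $j$ divides the tree into a path that carries $j+1$ independent Poisson trees. Its total weight is therefore $\mu^jH^{j+1}$. Writing $1/(V-1)=\int_0^1x^{V-2}dx$, we obtain

$$
\mathcal R_{\rm tree}=\int_0^1\sum_{j\ge1}\frac{\mu^jH^{j+1}}j\,\frac{dx}{x^2}=-\int_0^1H\ln(1-\mu H)\,\frac{dx}{x^2}.
$$

With the substitution $v=\mu H$, this becomes

$$
\mathcal R_{\rm tree}=e^{-\mu}\int_0^\nu e^v\omega(v)\,dv,\qquad\omega(v)=\frac{1-v}{v}\ln\frac1{1-v}, \tag{30}
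$$

where we set $\nu=\mu$ for $\mu\le1$. The function $\omega=1-\sum_{k\ge1}v^k/[k(k+1)]$ decreases strictly from $1$ to $0$ on $[0,1]$.

For $\mu\le1$, Eq. (30) is the entire rate, and it obeys $\mathcal R'=\omega-\mathcal R$. At any stationary point, $\mathcal R''=\omega'<0$. Since $\mathcal R'(0)=1$ and $\mathcal R'(1^-)=-\mathcal R(1)<0$, there is exactly one stationary point in $(0,1)$, and it is a maximum. Series expansion of the integral places it at $\mu\approx0.81$ and gives $\mathcal R(1)\approx0.36$.

### B. Rate on the Giant Component

For $\mu>1$, the convergence of the empirical distribution of $r_{ab}$ and the bound $G_{ab}\le d_b$ give

$$
\mathcal R_{\rm giant}=2\beta^2\gamma,\qquad\gamma=\frac1m\,\mathbb E\frac1{\rho+\rho'}. \tag{31}
$$

At fixed $z=1/(m\rho')$, the average of $1/(m\rho+m\rho')$ over $\rho$ is $zF_\mu(z)$. Applying Eq. (1) to each tree in turn shows that $\gamma$ strictly increases with $\mu$.

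The function $\gamma$ is also continuous. For nested trees, $\rho+\rho'$ is monotonic in $\mu$, while the average in Eq. (9) is continuous. Hence $\rho+\rho'$ is continuous in probability, and its reciprocal is dominated by $n$.

Let $Z=\rho+\rho'$. The sum rule (9) gives a lower bound on $\gamma$ by Jensen's inequality. It gives an upper bound through Eq. (8) and

$$
\frac1Z-\frac1{1+Z}\le\frac1{Z^2}\le\frac{CC'}4.
$$

The result is

$$
\frac\ell{1-\ell}\le m\gamma\le\ell+\frac{(\mu-1)^2}4. \tag{32}
$$

For $\mu=1+\epsilon$, we have $\ell=\lambda/6+O(\lambda^3)$ and $\beta=2\epsilon+O(\epsilon^2)$. Thus $\gamma=\frac1{12}+O(\epsilon)$ and $\mathcal R_{\rm giant}=\frac23\epsilon^2+O(\epsilon^3)$.

For large $\mu$, we write

$$
\frac1Z=\frac{C+C'}4-\frac{(C-C')^2}{4(C+C')}.
$$

Equations (7) and (26) give $\mathbb EC=\mu\,\mathbb E[1/(1+\rho)]=\mu-1+o(1)$. Equation (5) gives ${\rm Var}\,C\simeq\mu$ and $\mathbb E(C-C')^4=O(\mu^2)$. By Eq. (7), $2\mu/(C+C')\to1$ in mean square. The last fraction therefore has mean $\frac14+o(1)$. Since $\mathcal R_{\rm tree}$ is exponentially small,

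$$
\mathcal R=1-\frac3{2\mu}+o(\mu^{-1}). \tag{33}
$$

This corrects the estimate $1-1/\mu$ of Ref. [1], which neglects fluctuations in the degrees.

### C. Location of the Minimum

On both sides of the threshold, $1-\nu=|\epsilon|+O(\epsilon^2)$. Expanding Eq. (30) and adding the giant component, we find

$$
\mathcal R(1+\epsilon)=\mathcal R(1)\,e^{-\epsilon}-\frac{\epsilon^2}2\ln\frac1{|\epsilon|}-\frac{\epsilon^2}4+\frac23\epsilon^2\,\Theta(\epsilon)+O\Big(|\epsilon|^3\ln\frac1{|\epsilon|}\Big), \tag{34}
$$

where $\Theta$ is the step function. The rate therefore passes through the threshold with the negative slope $-\mathcal R(1)$. The transition appears only as a logarithmic singularity at second order.

Finally, we show that $\mathcal R$ strictly increases for $\mu\ge2$. In this range $2\beta^2[\gamma-\gamma(2)]$ is non-decreasing, so it suffices to treat $\mathcal R_{\rm tree}+2\beta^2\gamma(2)$. We use

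$$
\frac{d\beta}{d\mu}=\frac{q\beta}{1-\nu},\qquad\frac{d\nu}{d\mu}=-\frac{q(\mu-1)}{1-\nu},\qquad\mathcal R_{\rm tree}\le q(1-e^{-\nu}),
$$

together with $\omega\le1$. The derivative is then positive whenever

$$
4\beta^2\gamma(2)>(1-\nu)(1-e^{-\nu})+q(\mu-1). \tag{35}
$$

At $\mu=2$ we have $0.20<q<0.21$ and $\ell=q/\beta$. Equation (32) gives $\gamma(2)\ge q/[2(1-q^2)(1-2q)]>0.17$. Since $\beta>0.79$ for $\mu\ge2$, the left-hand side of Eq. (35) exceeds $0.42$.

The first term on the right is at most $\nu(1-\nu)/(1+\nu/2)$, which is less than $0.21$ for all $\nu$. The second term has derivative $q(2-\mu-q)/(1-\nu)<0$, so it is also less than $0.21$. Thus Eq. (35) holds. Together with Eq. (34) and continuity, this shows that the minimum of $\mathcal R$ over $\mu\ge1$ is attained in $1<\mu\le2$.

## VII. CONCLUSION

We obtained the limiting first-passage distribution on the giant component of the ER graph and proved that its generating function and mean are strictly monotonic in the mean degree. The proof reduced a comparison between two responses of the random tree to the positivity of one elementary function. The effective medium value of the mean is correct within a factor of $7.3$ throughout the percolating phase, but it is exact only as $\mu\to\infty$. High moments are not monotonic.

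We also proved the non-monotonicity of the commute rate that was observed in Ref. [1]. The maximum lies strictly below the percolation threshold and is due entirely to finite trees. The minimum lies strictly above the threshold.

Two questions remain open. We have not shown that the rate has only one local minimum between $\mu=1$ and $\mu=2$. In addition, our threshold results take $N\to\infty$ before $\mu\to1$, so they do not describe the critical window $|\mu-1|\sim N^{-1/3}$.
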